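# Optimal Certified Randomness From a Noisy Entangled Pair Using Sequential Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential measurements can certify unbounded randomness from one pair of entangled qubits. However, known schemes either need exponentially many measurement settings or trust one of the parties, and how much randomness survives noise has been unknown. We give a fully device-independent scheme in which Alice has two binary measurements and Bob generates $n$ perfectly random bits in $n$ steps. Under depolarising noise $\epsilon$ it certifies $\min\{n,\log_2(1/\epsilon)\}-O(1)$ bits of min-entropy, which is optimal up to the additive constant. A variant certifies $\Omega(1/\epsilon)$ bits of von Neumann entropy, and we prove that no sequential scheme of any length certifies more than $O(1/\epsilon)$. For Werner states this limit holds even if both parties measure sequentially. In the steering scenario we also determine the dependence on the state: for small noise the optimum is, up to absolute constants, the entanglement entropy divided by the noise.

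**Keywords:** device independence; one-sided device independence; randomness certification; sequential measurements; noise robustness.

## 1. Introduction

Random numbers are useful in cryptography only if no outside agent can predict them. A Bell inequality violation certifies this without any model of the devices [1,2]. This is the *device-independent* (DI) setting. If one party's measurements are trusted, steering suffices [3], which is the *one-sided device-independent* (1sDI) setting. Both settings consume entanglement, so it is natural to ask how much randomness one entangled pair can supply.

A single measurement on a qubit certifies at most two bits [4]. Curchod et al. [5] showed that a sequence of measurements has no such limit. Their scheme needs $2(2^n-1)$ settings for Alice when Bob measures $n$ times, and it handles noise only by continuity. They left both issues open.

Coyle, Kashefi and Hoban [6] removed the exponential number of settings by trusting Alice, and certified $(1-c)n$ bits for any $c>0$. Their bound for a given step is useful only if the errors are small compared with the remaining entanglement. With their choice of angles, this entanglement decays doubly exponentially.

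In this work we remove the trust in Alice and obtain the optimal dependence on noise. We take the state $\cos\zeta|00\rangle+\sin\zeta|11\rangle$, with entanglement entropy $\mathcal E(\zeta)$ bits and depolarising noise $\epsilon$ on Alice's qubit. Let $R_{\rm DI}$ and $R_{\rm 1sDI}$ be the largest von Neumann entropies that any sequential scheme can certify from it. We prove the following.

1. With two settings for Alice, $\min\{n,\log_2(1/\epsilon)\}-O_\zeta(1)$ bits of DI min-entropy can be certified, and this is optimal (Theorem 1).
2. For $\epsilon\le10^{-3}$, with the lower bound again attained using two settings (Theorems 2 and 4),
$$\frac{\sin^22\zeta}{250\,\epsilon}\le R_{\rm DI}\le R_{\rm 1sDI}\le\frac{2.1\,\mathcal E(\zeta)}{\epsilon}.$$
3. For $\epsilon\le\sin^2(2\zeta)/1600$, also $R_{\rm 1sDI}\ge\mathcal E(\zeta)/(300\epsilon)$ (Theorem 3).

| | Alice | Alice's settings | Bits without noise | With noise $\epsilon$ |
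|---|---|---|---|---|
| Ref. [5] | Untrusted | $2(2^n-1)$ | close to $n$ | continuity only |
| Ref. [6] | Trusted | 3 | $(1-c)n$ | tolerance doubly exponentially small in $n$ |
| Refs. [7,8] | Untrusted | 2 | 2 to about 2.3 (two steps) | numerical bounds |
| This work | Untrusted | 2 | exactly $n$ | optimal order, for both entropies |

**Table 1.** Randomness certified on Bob's side from one pair of qubits. Here $n$ counts the steps that generate randomness. Our scheme has one further step, used only for testing.

### 1.1. Related work

Bowles, Baccari and Salavrakos [7] adapted the NPA hierarchy to sequential measurements and certified over 2.3 bits with two settings for Alice. Two-step schemes were studied further in [8–11]. The most recent of these, by Padovan, Rezzi and Coccia [11], proves extremality of the ideal correlations and lists longer sequences and noise robustness as future work. Sequential randomness has also been studied for single systems under additional assumptions [12,13], which are not comparable with ours. We know of no earlier DI scheme that is unbounded with a fixed number of settings, and of no earlier upper bound matching one under noise.

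Like [5], we test each step with a tilted CHSH inequality [14], but we exchange the roles of the parties in it. The description of weak measurements as a random walk is due to Oreshkov and Brun [15]. Our upper bound uses the spherical de la Vallée Poussin kernel (see [16]), whose shape-preserving properties on the circle go back to Pólya and Schoenberg [17]. The argument is a dual form of a martingale coupling in the sense of Strassen [18].

## 2. Sequential Measurements and Randomness Certification

Alice, Bob and an adversary Eve share a state $\rho_{ABE}$ of arbitrary finite dimension. Bob's device receives inputs $y_1,y_2,\dots$ and returns $b_i$ before it receives $y_{i+1}$. Each step is an arbitrary instrument on $B$, which may depend on the history $h=(y_1,b_1,\dots,y_k,b_k)$. All alphabets and sequences are finite. As in [5,6], the three systems do not interact once they have been distributed.

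Let $\sigma_h$ be Alice's subnormalised state after the history $h$. Then
$$\sigma_h\ge0,\qquad \operatorname{tr}\sigma_\emptyset=1,\qquad \sum_b\sigma_{hyb}=\sigma_h\quad\text{for all }h,y.\tag{1}$$
We call such a family a *causal assemblage*. Every causal assemblage has a quantum realisation [6,19]. Explicitly, put $M_h=\sigma_h^{T}$, share $(\mathbb 1\otimes M_\emptyset^{1/2})\sum_i|ii\rangle$, and let Bob use the Kraus operators
$$M_{hyb}^{1/2}M_h^{-1/2},\tag{2}$$
with inverses taken on the support.

In the 1sDI setting, Alice holds a qubit and the observed data are the assemblage. In the DI setting, the data are only the joint probabilities of the outputs.

Randomness is generated from Bob's output string $b$ for a fixed input string $y^*$. We use two measures, both in bits:

- The min-entropy $H_{\min}=-\log_2p_{\rm guess}$, where $p_{\rm guess}$ is Eve's best probability of guessing $b$. This is the measure used in [5,6].
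- The conditional von Neumann entropy $H(b|E)$. This is the rate of extractable randomness over many independent rounds [20].

The *certified* value of either measure is its infimum over all realisations that reproduce the data.

The honest source emits
$$\rho_{\zeta,\epsilon}=(\Lambda_\epsilon\otimes{\rm id})\big(|\Psi_\zeta\rangle\langle\Psi_\zeta|\big),\qquad|\Psi_\zeta\rangle=\cos\zeta|00\rangle+\sin\zeta|11\rangle,$$
where $0<\zeta\le\pi/4$ and $\Lambda_\epsilon(M)=(1-\epsilon)M+\epsilon\operatorname{tr}(M)\mathbb 1/2$. For $\zeta=\pi/4$ this is the Werner state, which is the ion-trap state of [6] with infidelity $3\epsilon/4$.

We define $R_{\rm DI}(\zeta,\epsilon)$ and $R_{\rm 1sDI}(\zeta,\epsilon)$ as the suprema of the certified $H(b|E)$ over all honest strategies on $\rho_{\zeta,\epsilon}$. These strategies may have any length and any numbers of inputs and outputs. An attack that reproduces the assemblage also reproduces all Bell statistics, so $R_{\rm DI}\le R_{\rm 1sDI}$.

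## 3. A Scheme for Unbounded Randomness Generation With Two Settings

For $z\in[-1,1]$ write $x=\sqrt{1-z^2}$ and
$$|\psi_z\rangle=\sqrt{\tfrac{1+z}2}\,|00\rangle+\sqrt{\tfrac{1-z}2}\,|11\rangle .$$
This state has $\langle Z\otimes\mathbb 1\rangle=z$, $\langle Z\otimes Z\rangle=1$ and $\langle X\otimes X\rangle=x$. Bob moves $z$ along a random walk. The Schmidt basis never changes, so Alice can always measure $A_0=Z$ or $A_1=X$.

**Generation.** Suppose that $|z|<1$ and $z=\pi_+z_++\pi_-z_-$, for probabilities $\pi_\pm$ and points $z_\pm\in[-1,1]$. The Kraus operators
$$K_\pm=\sqrt{\pi_\pm}\left(\sqrt{\tfrac{1+z_\pm}{1+z}}\,|0\rangle\langle0|+\sqrt{\tfrac{1-z_\pm}{1-z}}\,|1\rangle\langle1|\right)$$
form a measurement, and $K_\pm|\psi_z\rangle=\sqrt{\pi_\pm}\,|\psi_{z_\pm}\rangle$. A *fair step of size $s$* has $\pi_\pm=1/2$ and $z_\pm=z\pm s$.

On input $\mathsf g$, Bob makes such a step, or does nothing and outputs $+$ if the walk has stopped. We take $y^*=(\mathsf g,\dots,\mathsf g)$. A string $v$ of outputs to these inputs is a *node*. The scheme assigns to each node a public number $z_v$, starting from $z_\emptyset=\cos2\zeta$.

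**Testing.** At any node, including those reached after the last generating step, Bob may receive a test input instead. This ends the round.

In the DI scheme there are two test inputs, for which Bob measures $B_{0}$ or $B_1$, where $B_{0,1}=(Z\pm xX)/\sqrt{1+x^2}$. We use the Bell operator
$$W_z=1-\frac z2A_0-\frac{\sqrt{2-z^2}}4\,C,\qquad C=A_0(B_0+B_1)+A_1(B_0-B_1).$$
In the 1sDI scheme there is one test input, for which Bob measures $B=X$. We use the steering operator
$$W'_z=1-z\,Z\otimes\mathbb 1-x\,X\otimes B .$$
On $|\psi_z\rangle$ we have $\langle C\rangle=2\sqrt{2-z^2}$, so both operators have mean zero.

Now take an arbitrary realisation. Let $\rho^v$ be the subnormalised state of $ABE$ at node $v$, and define
$$p_v=\operatorname{tr}\rho^v,\qquad d_v=\operatorname{tr}(W_{z_v}\rho^v),\qquad d'_v=\operatorname{tr}(W'_{z_v}\rho^v).$$
Here Bob's observables are whatever his device measures at $v$. These quantities are linear in the observed data. The channel $\Lambda_\epsilon$ commutes with Bob's operations and multiplies each of the correlators above by $1-\epsilon$. The honest devices therefore give
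$$d_v=d'_v=\epsilon\,p_v .\tag{3}$$

## 4. Certifiable Randomness Generation in the Presence of Noise

The tests show that Eve knows almost nothing about $A_0$ beyond its mean $z_v$. If she could predict a step, she could also predict the shift of this mean. To make this precise, define two Hermitian operators on Eve's system:
$$\omega_v=\operatorname{tr}_{AB}\rho^v,\qquad\Delta_v=\operatorname{tr}_{AB}\big[(A_0-z_v)\rho^v\big].$$

**Lemma 1.** *Let $O$ be a Hermitian operator on $E$ with eigenvalues in $\{0,\pm1\}$. In the DI setting $d_v\ge 0$ and*
$$|\operatorname{tr}O\Delta_v|\le2\sqrt{\operatorname{tr}(O^2\omega_v)\,d_v},\qquad\text{and hence}\qquad\|\Delta_v\|_1\le2\sqrt{p_vd_v}.$$
*In the 1sDI setting, $\|\Delta_v\|_1\le x_v\sqrt{2p_vd'_v}+d'_v$.*

*Proof.* If $P$ lies in the unit disc and $e$ is a unit vector, then
$$|P-e|^2\le2(1-P\cdot e).\tag{4}$$
Every quantum state and choice of binary measurements satisfies $\langle A_0\rangle^2+\langle C\rangle^2/4\le2$ [1,14]. We may therefore take
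$$P=\tfrac1{\sqrt2}\big(\langle A_0\rangle,\langle C\rangle/2\big),\qquad e=\tfrac1{\sqrt2}\big(z,\sqrt{2-z^2}\big).$$
Then $1-P\cdot e=\langle W_z\rangle$. Thus (4) gives $\langle W_z\rangle\ge0$ and $|\langle A_0\rangle-z|\le2\sqrt{\langle W_z\rangle}$.

In the 1sDI setting take $P=(\langle Z\otimes\mathbb 1\rangle,\langle X\otimes B\rangle)$ and $e=(z,x)$. The two operators anticommute and have norm at most one, so $|P|\le1$. Write $P-e=-\langle W'_z\rangle e+t\,(x,-z)$. By (4), $t^2\le2\langle W'_z\rangle$. The first coordinate then gives
$$|\langle Z\rangle-z|\le x\sqrt{2\langle W'_z\rangle}+\langle W'_z\rangle .$$

Apply these bounds to the states $\operatorname{tr}_E(\Pi\rho^v)$, after normalising, where $\Pi$ runs over the spectral projectors of $O$. Their contributions to $d_v$ or $d'_v$ are non-negative and add up to it. Summing over the eigenvalues $\pm1$ with the Cauchy–Schwarz inequality gives the bounds on $\operatorname{tr}O\Delta_v$. For the trace norm, take $O=\operatorname{sign}\Delta_v$. ∎

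Bob's instrument does not change the state of $AE$ on average, so $\operatorname{tr}_B\rho^v=\operatorname{tr}_B\rho^{v+}+\operatorname{tr}_B\rho^{v-}$. Suppose the scheme prescribes a fair step of size $s$ at $v$, so that $z_{v\pm}=z_v\pm s$. Then every realisation satisfies
$$s\,(\omega_{v+}-\omega_{v-})=\Delta_v-\Delta_{v+}-\Delta_{v-}.\tag{5}$$
All our lower bounds follow from Lemma 1 and this identity.

### 4.1. Min-entropy

Let Bob make $n$ fair steps of increasing sizes
$$s_k=2c\sin^2\!\zeta\;2^{-(n-k)/4},\qquad c=1-2^{-1/4},\qquad k=1,\dots,n.$$
Their sum is less than $2\sin^2\zeta=1-z_\emptyset$, so the walk stays in $(-1,1)$.

**Theorem 1.** *Let $\delta=\max_{0\le k\le n}\sum_{|v|=k}d_v$. In the DI setting, Eve's probability of guessing Bob's $n$ bits satisfies*
$$p_{\rm guess}\le\left(2^{-n/2}+\frac{28\sqrt\delta}{\sin^2\zeta}\right)^2 .$$
*The honest devices achieve $\delta=\epsilon$. Conversely, every strategy on $\rho_{\zeta,\epsilon}$ with $n$ output bits admits an attack with $p_{\rm guess}\ge\max\{2^{-n},\epsilon\}$, even in the 1sDI setting.*

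*Proof.* By enlarging $E$, we may take Eve's measurement to be projective. Let $N_v$ be the projector onto her guesses that begin with $v$, and put $g_k=\sum_{|v|=k}\operatorname{tr}(N_v\omega_v)$. Then $g_0=1$ and $g_n$ is her probability of success.

The operator $O_v=N_{v+}-N_{v-}$ has $O_v^2=N_v$, and
$$g_k=\frac{g_{k-1}}2+\frac12\sum_{|v|=k-1}\operatorname{tr}\big[O_v(\omega_{v+}-\omega_{v-})\big].$$
Substitute (5) and apply Lemma 1 to each term. Use the Cauchy–Schwarz inequality once for the nodes at depth $k-1$ and once for those at depth $k$. Since $\omega_{v+}+\omega_{v-}=\omega_v$, each of the two sums is at most $2\sqrt{g_{k-1}\delta}$. Therefore
$$g_k\le\frac{g_{k-1}}2+\frac{2\sqrt{g_{k-1}\delta}}{s_k}\le\left(\sqrt{\frac{g_{k-1}}2}+\frac{\sqrt{2\delta}}{s_k}\right)^2.$$
Iterating gives
$$\sqrt{g_n}\le2^{-n/2}+\sqrt{2\delta}\sum_{k=1}^n\frac{2^{-(n-k)/2}}{s_k}\le2^{-n/2}+\frac{\sqrt{2\delta}}{2c^2\sin^2\zeta},$$
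and $\sqrt2/(2c^2)<28$. The honest value of $\delta$ follows from (3).

For the converse, a uniform guess succeeds with probability $2^{-n}$. Moreover, every honest assemblage has the form $(1-\epsilon)\tau_h+\epsilon\operatorname{tr}(\tau_h)\mathbb 1/2$, where $\tau$ is the noiseless assemblage. The second term is produced by a classical device, whose responses Eve can sample in advance. She can thus know all outputs with probability $\epsilon$. ∎

Without noise, Theorem 1 gives exactly $n$ bits from every entangled $|\Psi_\zeta\rangle$. For Werner states it gives $H_{\min}\ge\min\{n,\log_2(1/\epsilon)\}-12$.

The scheme also tolerates arbitrary noise in the source. If $K_v$ is the product of the honest Kraus operators along $v$, then $\sum_{|v|=k}K_v^\dagger W_{z_v}K_v$ lies between $0$ and $2$ and annihilates $|\Psi_\zeta\rangle$. Any state with infidelity $\eta$ therefore has $\delta\le2\eta$.

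### 4.2. Von Neumann entropy

The min-entropy is limited by a rare event in which Eve knows everything. The von Neumann entropy can be exponentially larger. Let $V$ be the set of nodes with a fair step, and let $T=\sum_{v\in V}p_v$ be the observed mean number of such steps.

**Lemma 2.** *If $\sum_{v\in V}\|\omega_{v+}-\omega_{v-}\|_1\le\eta T$, then $H(b|E)\ge T\,[1-\log_2(1+\eta)]$.*

*Proof.* By the chain rule, $H(b|E)=\sum_vp_vH_v$, where $H_v\ge0$ is the entropy of the next output given $E$ at node $v$. Von Neumann entropy is at least min-entropy [20,21]. Helstrom's formula for the guessing probability therefore gives
$$H_v\ge1-\log_2\big(1+\|\omega_{v+}-\omega_{v-}\|_1/p_v\big).$$
Sum over $V$ and use the concavity of the logarithm. ∎

**Theorem 2.** *Suppose that all fair steps have size $s$, and put $\bar\delta=\frac1{2T}\sum_{v\in V}(d_v+d_{v+}+d_{v-})$. In the DI setting,*
$$H(b|E)\ge T\left[1-\log_2\left(1+\frac{4\sqrt{\bar\delta}}s\right)\right].\tag{6}$$
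*Consequently, for $0<\epsilon\le10^{-3}$, two binary settings for Alice achieve*
$$R_{\rm DI}(\zeta,\epsilon)\ge\frac{\sin^22\zeta}{250\,\epsilon}.$$

*Proof.* We have $\sum_{v\in V}(p_v+p_{v+}+p_{v-})=2T$. By (5), Lemma 1 and the Cauchy–Schwarz inequality,
$$\sum_{v\in V}\|\omega_{v+}-\omega_{v-}\|_1\le\frac2s\sqrt{2T\cdot2T\bar\delta}=\frac{4T\sqrt{\bar\delta}}s .$$
Lemma 2 now gives (6).

For the second claim, put $m=1/(3\sqrt\epsilon)>10.5$, $L=\lfloor m\rfloor$ and $s=2/L$. Consider the grid $\{-1,-1+s,\dots,1\}$. If $z_\emptyset$ is not on the grid, Bob first makes one step, possibly unfair, to the two neighbouring grid points. He then makes fair steps of size $s$ until he reaches $\pm1$ or has made $n$ steps.

The initial step has variance at most $s(1-z_\emptyset)\le s(1-z_\emptyset^2)$. After it, the mean of $1-z^2$ is therefore at least $(1-s)\sin^22\zeta$. A simple random walk started at $z$ takes $(1-z^2)/s^2$ steps on average to reach $\pm1$. Hence
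$$\lim_{n\to\infty}T\ge\frac{L(L-2)}4\sin^22\zeta\ge\frac{(m-1)(m-3)}4\sin^22\zeta\ge\frac{0.64\sin^22\zeta}{36\,\epsilon}.$$
By (3), $\bar\delta=\epsilon$. Since $s\ge6\sqrt\epsilon$, the bracket in (6) is at least $1-\log_2(5/3)>0.26$. Finally, $0.26\cdot0.64/36>1/250$. ∎

For a Werner state and a long walk, (6) gives more than $7$ bits at $\epsilon=10^{-3}$, with $s=1/5$. It gives more than $73$ bits at $\epsilon=10^{-4}$, with $s=1/16$.

When Alice is trusted, the factor $x_v$ in Lemma 1 permits smaller steps on weakly entangled states. This replaces $\sin^22\zeta$ by the entanglement entropy.

**Theorem 3.** *If $0<\epsilon\le\sin^2(2\zeta)/1600$, then $R_{\rm 1sDI}(\zeta,\epsilon)\ge\mathcal E(\zeta)/(300\,\epsilon)$.*

*Proof.* Put $\kappa=5\sqrt\epsilon$, so that $x_\emptyset=\sin2\zeta\ge8\kappa$. Bob makes a fair step of size $s_v=\kappa x_v$ whenever $x_v\ge4\kappa$. He stops otherwise, or after $n$ steps.

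For $v\in V$ we have $s_v\le x_v^2/4\le(1-|z_v|)/2$, so the step is allowed. Also,
$$\tfrac12x_v^2\le1-(z_v+t)^2\le\tfrac32x_v^2\qquad\text{for }|t|\le s_v.\tag{7}$$
Combining (3), (5), (7) and Lemma 1 gives
$$\frac{\|\omega_{v+}-\omega_{v-}\|_1}{p_v}\le\frac{(1+\sqrt{3/2})\,x_v\sqrt{2\epsilon}+2\epsilon}{\kappa x_v}\le0.65 .$$
By Lemma 2, $H(b|E)\ge0.27\,T$.

It remains to bound $T$. Let $S(z)$ be the entanglement entropy of $|\psi_z\rangle$ in nats, so that $S''(z)=-1/(1-z^2)$. By Taylor's theorem and (7), one step lowers the mean of $S$ by at most $s_v^2/x_v^2=\kappa^2$.

Each step raises the mean of $z^2$ by at least $16\kappa^4$. As $n\to\infty$, the walk therefore stops with probability one, at a point with $x<4\kappa\le x_\emptyset/2$. As a function of the concurrence $x$, the entropy $S$ is increasing, convex and zero at $x=0$ [22]. At the stopping point it is thus at most $S(z_\emptyset)/2$. Hence
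$$\lim_{n\to\infty}T\ge\frac{S(z_\emptyset)}{2\kappa^2}=\frac{\mathcal E(\zeta)\ln2}{50\,\epsilon},$$
and $0.27\ln2/50>1/300$. ∎

## 5. Limits on Certifiable Randomness

We now show that longer sequences, more settings and larger outputs cannot improve on these orders. For a causal assemblage $\sigma$, write $H(\sigma)$ for the Shannon entropy of the outputs on input $y^*$.

**Theorem 4.** *Let $0<\epsilon\le1$, and let $\sigma$ be the assemblage produced from $\rho_{\zeta,\epsilon}$ by any sequential strategy. For every $y^*$ there is a finite convex decomposition $\sigma=\sum_eq_e\sigma^e$ into causal assemblages such that*
$$\sum_eq_eH(\sigma^e)\le\frac{3\ln2}{\epsilon}\,\mathcal E(\zeta).$$
*In particular, $R_{\rm DI}\le R_{\rm 1sDI}\le2.1\,\mathcal E(\zeta)/\epsilon$.*

The last statement follows because Eve can sample $e$, keep a copy, and supply devices that realise $\sigma^e$. The decomposition is obtained in Appendix A.

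Informally, the noise lets Alice's true conditional state differ from the honest one by about $\sqrt\epsilon$. The device can read most of its outputs from a list known to Eve. It needs a real measurement, with at most four outcomes, only when the honest state has moved by that distance.

For Werner states the limit persists when Alice measures sequentially too.

**Corollary 1.** *Suppose that both parties apply arbitrary sequential strategies to $\rho_{\pi/4,\epsilon}$. For any fixed generating inputs, the certified DI entropy $H(ab|E)$ of all their outputs is at most $12\ln2/\epsilon$.*

*Proof.* Let $\Phi$ be the maximally entangled state. Then $\rho_{\pi/4,\epsilon}=(\Lambda_\eta\otimes\Lambda_\eta)(\Phi)$ with $\eta=1-\sqrt{1-\epsilon}\ge\epsilon/2$.

Let $M_h$ be Bob's honest POVM element for the history $h$. Apply Theorem 4 to the assemblage $\Lambda_\eta(M_h^T)/2$. This gives
$$\Lambda_\eta(M_h)=\sum_eM_h^e,\qquad M^e_h=2q_e(\sigma_h^e)^T.$$
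Eve prepares $\Phi$, measures Bob's half with the Kraus operators $(M^e_\emptyset)^{1/2}$, and records $e$. Bob's device continues with the operators (2) built from $M^e$. Eve treats Alice's half in the same way and records $f$.

This reproduces all the statistics. The pair $(e,b)$ has the same distribution as in Theorem 4, so $H(b|e)\le3\ln2/\eta$. The same bound holds for $H(a|f)$. Hence $H(ab|ef)\le H(a|f)+H(b|e)\le12\ln2/\epsilon$. ∎

## 6. Discussion

Unbounded randomness from one entangled pair requires neither a growing number of settings nor a trusted party. Two settings for Alice suffice, and this is minimal, since correlations with one setting are local. For a Werner pair with small noise $\epsilon$, the optimal min-entropy is $\log_2(1/\epsilon)-O(1)$ and the optimal von Neumann entropy is $\Theta(1/\epsilon)$. Trusting Alice does not change either statement.

Several questions remain. Our constants are far from matching. For weakly entangled states, the DI lower bound is smaller than the steering optimum by a factor of order $\log(1/\zeta)$, and we do not know whether this gap is real.

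Our security bounds hold for arbitrary devices, but the honest values assume that only the source is noisy. Errors in Bob's measurements would accumulate in $d_v$ and favour shorter walks. Finally, we have bounded single-round entropies given the observed statistics. A finite-size analysis of a full randomness expansion protocol is left for future work.

## Appendix A. Proof of Theorem 4

Let $\mathbb B$ be the closed unit ball in $\mathbb R^3$. Write $\rho(r)$ for the qubit state with Bloch vector $r$, and $S(r)$ for its entropy in nats. We first construct a way of smoothing Bloch vectors.

Fix an integer $N\ge3$. For $r\in\mathbb B$ put $\hat r=(r,\sqrt{1-|r|^2})\in S^3$. Draw $w\in S^3$ with density proportional to $(1+\hat r\cdot w)^N$, and let $r'\in\mathbb B$ be its first three coordinates. By rotational symmetry, the normalising constant does not depend on $r$. For a bounded Borel function $f$, write $\langle f\rangle_r=\mathbb E f(r')$. This is continuous in $r$.

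**Lemma 3.**

1. *$\mathbb E\,r'=\frac N{N+3}\,r$.*
2. *If $f$ is bounded and concave on $\mathbb B$, then $r\mapsto\langle f\rangle_r$ is concave.*
3. *If $0\le\varphi\le2$, then $r\mapsto\langle\varphi\rangle_r-NS(r)$ is convex.*

*Proof.* Put $t=\hat r\cdot w$. Its density is proportional to $(1+t)^N(1-t^2)^{1/2}$, so $(1+t)/2$ has the distribution ${\rm Beta}(N+\frac32,\frac32)$. Hence
$$\mathbb E\,t=\frac N{N+3},\qquad\mathbb E\,\frac{1-t}{1+t}=\frac3{2N+1}.\tag{8}$$

**Part 1.** By symmetry $\mathbb Ew=(\mathbb Et)\hat r$, and the claim follows from (8).

**Part 2.** For $\alpha>0$ define
$$K_{N,\alpha}(a,\xi)=\sum_{0\le2j\le N}\frac{a^{N-2j}(\xi/4)^j}{(N-2j)!\;j!\;\Gamma(\alpha+j)} .$$
Comparing coefficients gives
$$\partial_aK_{N,\alpha}=K_{N-1,\alpha},\qquad\partial_\xi K_{N,\alpha}=\tfrac14K_{N-2,\alpha+1},\qquad(\alpha+\xi\partial_\xi)K_{N,\alpha+1}=K_{N,\alpha}.\tag{9}$$
With $q=1-|r|^2$ and $q'=1-|r'|^2$, put
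$$k_{N,\alpha}(r,r')=q'^{\,\alpha-1}K_{N,\alpha}(1+r\cdot r',\,qq')\ge0 .$$
Summing over the two signs of $w_4$, the density of $r'$ is proportional to
$$q'^{-1/2}\sum_\pm\big(1+r\cdot r'\pm\sqrt{qq'}\big)^N.$$
By the binomial theorem and the identity $(2j)!=4^jj!\,\Gamma(j+\frac12)/\Gamma(\frac12)$, this is a positive constant times $k_{N,1/2}$.

From (9),
$$\frac{\partial k_{N,\alpha}}{\partial r_i}=q'^{\,\alpha-1}\Big(r_i'K_{N-1,\alpha}-\tfrac12r_i\,q'K_{N-2,\alpha+1}\Big)=-\frac12\,\frac{\partial k_{N-1,\alpha+1}}{\partial r'_i}.$$
The function $k_{N-1,\alpha+1}$ vanishes at $|r'|=1$. For smooth $f$ and any direction $u$, integrating by parts twice therefore gives
$$\partial_u^2\int_{\mathbb B}k_{N,1/2}\,f\,dr'=\frac14\int_{\mathbb B}k_{N-2,5/2}\;\partial_u^2f\,dr' .$$
This proves the claim for smooth concave $f$. Any bounded concave $f$ is a bounded pointwise limit of smooth concave functions on the open ball, obtained by rescaling and mollifying. The general case follows by dominated convergence.

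**Part 3.** By continuity it suffices to consider $|r|<1$. Let dots denote derivatives along the line through $r$ in the direction $u$. Then $\dot{\hat r}\perp\hat r$ and
$$g:=|\dot{\hat r}|^2=|u|^2+\frac{(r\cdot u)^2}{1-|r|^2}.$$
Also $\ddot{\hat r}=(0,0,0,-\beta)$ with $\beta\ge0$, since $\sqrt{1-|r|^2}$ is concave. Put $f=2-\varphi\in[0,2]$. Differentiating the density of $w$ gives
$$\partial_u^2\langle f\rangle_r=N(N-1)\,\mathbb E\!\left[f(r')\frac{(\dot{\hat r}\cdot w)^2}{(1+t)^2}\right]-N\beta\;\mathbb E\!\left[f(r')\frac{w_4}{1+t}\right].$$

The last expectation is non-negative. Indeed, it is proportional to the integral of $f(r')\,w_4(1+\hat r\cdot w)^{N-1}$ over $S^3$. Reversing the sign of $w_4$ leaves $r'$ unchanged, and $1+\hat r\cdot w$ is at least as large for the positive sign.

For the first term, given $t$, the component of $w$ orthogonal to $\hat r$ is uniform on a two-sphere of radius $\sqrt{1-t^2}$. The conditional mean of $(\dot{\hat r}\cdot w)^2$ is thus $g(1-t^2)/3$. Using $f\le2$ and (8),
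$$\partial_u^2\langle f\rangle_r\le\frac{2N(N-1)}{2N+1}\,g\le Ng .$$
Hence $\partial_u^2\langle\varphi\rangle_r\ge-Ng$. Finally, splitting $u$ into components parallel and orthogonal to $r$,
$$-\partial_u^2S=\frac{|u_\parallel|^2}{1-|r|^2}+\frac{\operatorname{artanh}|r|}{|r|}\,|u_\perp|^2\ge\frac{|u_\parallel|^2}{1-|r|^2}+|u_\perp|^2=g .$$
The two bounds together prove the claim. ∎

*Proof of Theorem 4.* Take $N=\lfloor3/\epsilon\rfloor$, so that $3/(N+3)\le\epsilon$. Further depolarising each term of a decomposition leaves its output probabilities unchanged. We may therefore assume that $1-\epsilon=N/(N+3)$, and it suffices to prove the bound $N\mathcal E(\zeta)\ln2$.

Let $n$ be the length of the strategy, and call the histories of length $n$ *leaves*. Write the noiseless assemblage as $\tau_h=p_h\rho(r_h)$, so that $\sigma_h=\Lambda_\epsilon(\tau_h)$. By (1), for each input $y$ the vector $r_h$ is the mean of the vectors $r_{hyb}$ with weights $\pi_b=p_{hyb}/p_h$. Histories with $p_h=0$ play no role. Also $S(r_\emptyset)=\mathcal E(\zeta)\ln2$.

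**Step 1: duality.** The causal assemblages form a compact convex set of finite dimension, on which $H$ is continuous. The minimum of $\sum_eq_eH(\sigma^e)$ over finite decompositions of $\sigma$ is therefore attained. It equals the supremum of $\ell(\sigma)$ over affine functions $\ell\le H$ [23].

Fix such an $\ell$. By (1), it can be written as $\ell(\sigma')=\sum_l\operatorname{tr}(F_l\sigma'_l)$, where $l$ runs over the leaves and the $F_l$ are Hermitian. We must show that $\ell(\sigma)\le NS(r_\emptyset)$.

**Step 2: value functions.** Put $\chi_{h}=1$ if the inputs in $h$ form a prefix of $y^*$, and $\chi_h=0$ otherwise. Define $\chi_{hy}$ in the same way, with the input $y$ appended.

For a history $h$ and $r\in\mathbb B$, consider causal assemblages $\sigma'$ on the subtree below $h$, with $\sigma'_h=\rho(r)$. Let $U_h(r)$ be the maximum, over these, of
$$\sum_{l\text{ below }h}\operatorname{tr}(F_l\sigma'_l)-\chi_h\cdot(\text{entropy of the remaining outputs on the remaining inputs of }y^*).$$
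By compactness, $U_h$ is bounded and upper semicontinuous. Since $\ell\le H$, we have $U_\emptyset\le0$. At a leaf, $U_l(r)=\operatorname{tr}(F_l\rho(r))$.

The branches for different next inputs $y$ can be chosen independently. Hence $U_h=\sum_yU_{h,y}$, where $U_{h,y}$ is the corresponding maximum for the branch $y$, and its entropy term has coefficient $\chi_{hy}$.

Take any convex combination $r=\sum_j\lambda_jr_j$ and any outputs $b_j$, with repetitions allowed. A device can choose $j$ with probability $\lambda_j$, output $b_j$, and continue optimally from $r_j$. The entropy of a mixture exceeds the mean entropy by at most the entropy $H(\lambda)$ of the weights. Therefore
$$U_{h,y}(r)\ge\sum_j\lambda_jU_{hyb_j}(r_j)-\chi_{hy}H(\lambda).\tag{10}$$

**Step 3: one measurement.** Fix $h$ and $y$. Let $G=\max_bU_{hyb}$, and let $\hat G$ be its concave envelope on $\mathbb B$.

A single point in (10) gives $U_{h,y}\ge G$. By Carathéodory's theorem, $\hat G$ is a supremum over combinations of at most four points [23, Corollary 17.1.5]. For these $H(\lambda)\le2$, so (10) also gives $U_{h,y}\ge\hat G-2\chi_{hy}$. With $\varphi=\min\{\hat G-G,\,2\chi_{hy}\}$, we obtain
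$$U_{h,y}\ge\hat G-\varphi\ge G,\qquad0\le\varphi\le2\chi_{hy}.$$
Apply part 2 of Lemma 3 to $\hat G$. Apply part 3 to $\varphi$ if $\chi_{hy}=1$; otherwise $\varphi=0$. This gives
$$\langle U_{h,y}\rangle_{r_h}\ge\sum_b\pi_b\langle\hat G-\varphi\rangle_{r_{hyb}}-\chi_{hy}N\Big[S(r_h)-\sum_b\pi_bS(r_{hyb})\Big].\tag{11}$$
On the right-hand side, $\hat G-\varphi\ge G\ge U_{hyb}$.

**Step 4: summation.** Define
$$\mathcal U_k=\sum_{|h|=k}p_h\langle U_h\rangle_{r_h},\qquad\mathcal S_k=\sum_{|h|=k}\chi_h\,p_hS(r_h).$$
Multiply (11) by $p_h$, and sum over $y$ and over all $h$ of length $k$. This gives
$$\mathcal U_{k+1}\le\mathcal U_k+N(\mathcal S_k-\mathcal S_{k+1}).$$
We have $\mathcal U_0\le0$, $\mathcal S_0=S(r_\emptyset)$ and $\mathcal S_n\ge0$. Hence $\mathcal U_n\le NS(r_\emptyset)$. On the other hand, part 1 of Lemma 3 gives
$$\mathcal U_n=\sum_lp_l\operatorname{tr}\!\Big[F_l\,\rho\big(\tfrac N{N+3}r_l\big)\Big]=\sum_l\operatorname{tr}\big[F_l\Lambda_\epsilon(\tau_l)\big]=\ell(\sigma).$$
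Thus $\ell(\sigma)\le NS(r_\emptyset)=N\mathcal E(\zeta)\ln2$, as required. ∎
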